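\documentclass[11pt]{amsart}

\usepackage{amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\dd}{\,\textnormal{d}}
\newcommand{\onto}{\xrightarrow[]{{}_{\!\!\textnormal{onto\,\,}\!\!}}}
\newcommand{\bydef}{\stackrel{\textnormal{def}}{=\!\!=}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\osc}{osc}
\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}

\title[A Riemann Mapping Theorem for Bi-conformal Energy]{A Riemann Mapping Theorem for\\ Bi-conformal Energy in Three Dimensions}
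\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A deformation of bi-conformal energy in $\R^3$ is a homeomorphism that belongs, together with its inverse, to the Sobolev class $\mathscr W^{1,3}$. Iwaniec, Onninen and Zhu asked which domains arise from the ball in this way, and answered the question for model domains with an inward cusp or a slit. We answer it for all subanalytic Jordan domains, hence for all Jordan domains described by polynomial inequalities. Such a domain $\Y$ is a bi-conformal image of the ball if and only if $r^{-9}|\Y\cap B(a,r)|\to\infty$ as $r\to0$ at all but finitely many boundary points $a$.

The exponent $9$ is dictated by outward ridges, for which we find an exact integral test. For instance, the lens $x_3^2<(1-x_1^2-x_2^2)^m$ over the unit disk is a bi-conformal image of the ball precisely when $m\le13$. For $10\le m\le13$ every such deformation breaks the rotational symmetry; ours are built on a singular measure along the rim. For $m\ge14$ the ball and the lens are Lipschitz homeomorphic images of each other, yet no deformation between them can be undone with finite energy.
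\end{abstract}

\maketitle

\section{Introduction}

Let $h\colon\X\onto\Y$ be a homeomorphism between bounded domains in $\R^3$, and let $f\bydef h^{-1}$. Following Iwaniec, Onninen and Zhu \cite{IOZ1}, we call $h$ a \textit{deformation of bi-conformal energy} if $h$ and $f$ are Sobolev mappings that meet two requirements:
\begin{itemize}
\item the deformation stores finite conformal energy,
\begin{equation}
\mathbf E_\X[h]\bydef\int_\X|Dh|^3<\infty\,;
\end{equation}
\item so does the return to the original shape,
\begin{equation}
\mathbf E_\Y[f]\bydef\int_\Y|Df|^3<\infty\,.
\end{equation}
\end{itemize}
The class contains all quasiconformal mappings between bounded domains. It was proposed as a common ground for Geometric Function Theory and Nonlinear Elasticity, where the second requirement expresses reversibility. Its basic existence question is the counterpart of the Riemann mapping problem \cite[Problem P3]{IOZ2}:
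\begin{center}
\textit{\textbf{Which domains are images of the unit ball $\B$\\ under deformations of bi-conformal energy?}}
\end{center}
We refer to them as \textit{bi-conformal balls}.

For quasiconformal mappings, Gehring and V\"ais\"al\"a \cite{GV} identified two model obstructions, the \textit{inward spire} and the \textit{outward ridge}. The first was taken up for bi-conformal energy in \cite{IOZ2}. There it is shown that a ball with an inward spire of profile $\exp(-t^{-\alpha})$ is a bi-conformal ball exactly when $\alpha<3$, and that a ball with a straight slit is not one. A ridge is of a different nature, since it occupies a whole curve. To the best of our knowledge no criterion has been available for it, nor for any general class of singular domains.

We solve the problem in the subanalytic category. By a \textit{Jordan domain} we mean a domain $\Y\subset\R^3$ for which the pair $(\overline\Y,\Y)$ is homeomorphic to $(\overline\B,\B)$. A subanalytic Jordan domain may have any finite number of ridges and spires, and these may run into one another with arbitrary orders of contact.

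\begin{theorem}\label{thm:main}
A subanalytic Jordan domain $\Y\subset\R^3$ is a bi-conformal ball if and only if
\begin{equation}\label{eq:nine}
\lim_{r\to0}\frac{|\Y\cap B(a,r)|}{r^{9}}=\infty
\end{equation}
for all but finitely many points $a\in\partial\Y$.
\end{theorem}

Here $|\cdot|$ stands for volume. Geometrically, \eqref{eq:nine} excludes outward ridges whose thickness at distance $s$ from the edge is $O(s^7)$. Nothing else matters; see Theorem \ref{thm:full} for the expanded statement.

The number $7$ comes from an exact test, which requires no analyticity. To a profile function $u$, subject to the mild conditions of Section \ref{sec:profiles}, there corresponds the lens
\[
\Y_u\bydef\Big\{x\in\R^3\colon\ x_1^2+x_2^2<1,\quad |x_3|<u\Big(1-\sqrt{x_1^2+x_2^2}\,\Big)\Big\}.
\]

\begin{theorem}[The ridge test]\label{thm:ridge}
The lens $\Y_u$ is a bi-conformal ball if and only if
\begin{equation}\label{eq:I}
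\mathscr I[u]\bydef\int_0^1\Big(\frac{s^7}{u(s)}\Big)^{1/3}\frac{\dd s}{s}<\infty\,.
\end{equation}
A deformation $h\colon\B\onto\Y_u$ of bi-conformal energy that commutes with the rotations about the $x_3$-axis exists if and only if
\begin{equation}\label{eq:J}
\mathscr J[u]\bydef\int_0^1\Big(\frac{s^5}{u(s)}\Big)^{1/2}\frac{\dd s}{s}<\infty\,.
\end{equation}
\end{theorem}

The gap between the two conditions deserves attention. Symmetry breaking is a familiar theme for energy \textit{minimizers}; see the discussion in \cite{IOZ1}. Here it occurs at a cruder level:
\begin{center}
\textit{Between two bodies of revolution, finite energy may be\\ available only to deformations that break the symmetry.}
\end{center}
All of this is already visible in one family of algebraic domains.

\begin{corollary}[A representative example]\label{cor:lens}
For $m=1,2,\dots$ let
\[
\mathbb L_m\bydef\big\{x\in\R^3\colon\ x_1^2+x_2^2<1,\quad x_3^2<(1-x_1^2-x_2^2)^m\big\},
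\]
so that $\mathbb L_1=\B$. Then:
\begin{itemize}
\item $\mathbb L_m$ is a bi-conformal ball if and only if $m\le13$. The deformation can be chosen rotationally symmetric if and only if $m\le9$.
\item For every $m$ there are Lipschitz homeomorphisms $\B\onto\mathbb L_m$ and $\mathbb L_m\onto\B$.
\item For every $m\ge6$ there is a deformation $\mathbb L_6\onto\mathbb L_m$ of bi-conformal energy.
\end{itemize}
\end{corollary}

Thus two bodies may be deformable into each other with finite energy while no single deformation is reversible. Moreover, being of the same bi-conformal type is not a transitive relation. For comparison, $\mathbb L_m$ ceases to be a quasiconformal ball at $m=3$ \cite{GV}.

A few words on the sources of the proofs. The necessity of \eqref{eq:I} combines the classical oscillation estimate on spheres with a counting argument. For the sufficiency we transfer most of the length of the edge to a thin Cantor set. Singular quasisymmetric maps of this kind go back to Beurling and Ahlfors \cite{BA} and Tukia \cite{T2}, and we use the Beurling--Ahlfors extension. What is new is the balance between such a map and the two energies. The passage to general domains rests on Valette's Lipschitz conic structure theorem \cite{V1}. The finitely many remaining points are dealt with by radial stretchings, in the spirit of \cite{IOZ2}.

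The Jordan hypothesis cannot simply be dropped, since the ball with a slit satisfies \eqref{eq:nine} everywhere. We do not treat dimensions $n\ge4$, and for arbitrary Jordan domains the problem remains open.

\section{Quick review of two estimates}\label{sec:review}

A \textit{cap} of radius $r\le1$ is a set $\B\cap\partial B(p,r)$ with $p\in\partial\B$. Let $Q$ be such a cap, or a planar rectangle with sides between $r$ and $2r$. By Morrey's inequality, a continuous map $v\in\mathscr W^{1,3}(Q)$ extends continuously to $\overline Q$, and\footnote{We write $A\preccurlyeq B$ if $A\le cB$ with a constant $c$ that may depend on the domain, the profile and the given deformation, but not on the point or the scale under consideration. If also $B\preccurlyeq A$, we write $A\approx B$.}
\begin{equation}\label{eq:morrey}
\big(\osc_Qv\big)^3\preccurlyeq r\int_Q|Dv|^3 .
\end{equation}
Suppose that $v\in\mathscr W^{1,3}(\B)$ is continuous and oscillates by at least $a$ on each cap centered at $p$ with radius between $r_1$ and $r_2$. Integration of \eqref{eq:morrey} gives
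\begin{equation}\label{eq:caps}
a^3\log\frac{r_2}{r_1}\preccurlyeq\int_{\B\cap B(p,r_2)}|Dv|^3 .
\end{equation}

The second estimate is the quasi-invariance of conformal energy. Let $A$, $B$, $H$ be locally bi-Lipschitz, with $|DA|\le L$ and $|DB|\,|(DB)^{-1}|\le K$ almost everywhere. A change of variables shows that, over corresponding sets,
\begin{equation}\label{eq:inv}
\mathbf E[A\circ H\circ B^{-1}]\preccurlyeq L^3K^3\,\mathbf E[H]\,.
\end{equation}

The following fact is known in greater generality \cite{IO}. We include the short proof.

\begin{lemma}\label{lem:cont}
A homeomorphism $h\in\mathscr W^{1,3}(\B,\R^3)$ onto a Jordan domain $\Y$ extends continuously to $\overline\B$, and $h(\partial\B)\subset\partial\Y$.
\end{lemma}

\begin{proof}
Let $0<\varepsilon<\diam h(\frac12\B)$. Since $\overline\Y$ is a topological ball, there is $\delta>0$ such that each subset of $\Y$ of diameter less than $\delta$ lies in a set $U$ with $\diam U<\varepsilon$ and $\Y\setminus U$ connected. If $\tau$ is small, then by \eqref{eq:caps} every $p\in\partial\B$ is the center of a cap, of radius between $\tau$ and $\sqrt\tau$, whose image has diameter less than $\delta$. This image divides $\Y$ into two components, one of which lies in $U$. It cannot be the one containing $h(\frac12\B)$. Hence $\diam h(\B\cap B(p,\tau))<\varepsilon$, and $h$ extends. The last assertion holds because $h\colon\B\to\Y$ is proper.
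\end{proof}

\section{Preconditions on the profile and the model ridge}\label{sec:profiles}

A \textit{profile} is a homeomorphism $u\colon[0,\infty)\onto[0,\infty)$, of class $\mathscr C^1(0,\infty)$, such that:
\begin{itemize}
\item[$(\mathbf P_1)$] $u(1)=1$;
\item[$(\mathbf P_2)$] there are constants $1<\beta_0\le\beta_1<\infty$ with $\beta_0\le\dfrac{s\,u'(s)}{u(s)}\le\beta_1$ for all $s>0$.
\end{itemize}
Consequently $u(s)\le s$ for $s\le1$, the derivative $u'$ is bounded on bounded sets, and
\begin{equation}\label{eq:doub}
u(\nu s)\ge\nu^{\beta_1}u(s)\qquad\textnormal{for }0<\nu\le1 .
\end{equation}
The representative profiles are $u(s)=s^\beta$ with $\beta>1$. For them, $\mathscr I[u]<\infty$ means $\beta<7$, and $\mathscr J[u]<\infty$ means $\beta<5$.

The \textit{model ridge} and the \textit{wedge} are the closed sets
\[
\mathbf R_u\bydef\{(s,y,z)\colon s\ge0,\ |y|\le u(s)\},\qquad
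\mathbf W\bydef\{(t,\eta,z)\colon|\eta|\le t\}.
\]
In both, the \textit{edge} is the $z$-axis. We write their points as $(s,\theta u(s),z)$ and $(t,\theta t,z)$, with $|\theta|\le1$. For bounded $s$, the Euclidean metrics are comparable to
\begin{equation}\label{eq:frames}
\dd s^2+u(s)^2\dd\theta^2+\dd z^2\qquad\textnormal{and}\qquad \dd t^2+t^2\dd\theta^2+\dd z^2,
\end{equation}
respectively. All differentials below are estimated in these metrics. The \textit{standard squeezing}
\begin{equation}
\Psi\colon\mathbf W\onto\mathbf R_u,\qquad\Psi(t,\theta t,z)\bydef(t,\theta u(t),z),
\end{equation}
is Lipschitz on bounded sets and locally bi-Lipschitz off the edge.

\begin{definition}
A Jordan domain $\Y$ \textit{has a ridge of profile $u$} if some bi-Lipschitz map $\chi$ takes a neighborhood of the origin in $\mathbf R_u$ onto a relatively open subset of $\overline\Y$. When $u(s)=s^\beta$ we speak of a ridge of \textit{order} $\beta$.
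\end{definition}

By invariance of domain, $\chi$ takes interior points to $\Y$ and boundary points to $\partial\Y$. The lens $\Y_u$ has a ridge of profile $u$, as is seen in the coordinates
\begin{equation}\label{eq:cyl}
\chi(s,y,z)=\big((1-s)\cos z,\ (1-s)\sin z,\ y\big).
\end{equation}

\section{Ridges that cannot be created}\label{sec:nec}

\begin{proposition}\label{prop:nec}
If a Jordan domain $\Y$ with a ridge of profile $u$ is a bi-conformal ball, then $\mathscr I[u]<\infty$.
\end{proposition}

\begin{proof}
Let $h\colon\B\onto\Y$ have bi-conformal energy, and extend it to $\overline\B$ by Lemma \ref{lem:cont}. We make no assumption on the boundary behavior of $f$. Choose $\delta<\frac12$ so that $\chi$ is $L$-bi-Lipschitz on
\[
\mathbf R\bydef\{(s,y,z)\in\mathbf R_u\colon s<2\delta,\ |z|<2\delta\}.
\]
Let $\Gamma$ be the image of the edge of $\mathbf R$. Put $\tilde f=f\circ\chi$ in the interior of $\mathbf R$, and $v(p)=\dist(h(p),\Gamma)$ for $p\in\overline\B$. Then
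\begin{equation}\label{eq:v}
s/L\le v\big(\tilde f(s,y,z)\big)\le2Ls .
\end{equation}
Uniform continuity of $h$ provides a constant $c_0\in(0,1)$ with two properties:
\begin{itemize}
\item[(a)] a set of diameter greater than $\delta$ is taken by $\tilde f$ to a set of diameter at least $c_0$;
\item[(b)] if $|p-p'|<c_0$ and $h(p)\in\chi(\{s\le\delta,\,|z|\le\delta\})$, then $h(p')\in\chi(\mathbf R)$.
\end{itemize}
For $a=2^{-k}$, with $k$ large, set
\[
A_k\bydef a^3+\int_{\{a<v<2a\}}|Dh|^3,\qquad
B_k\bydef\int_{\mathbf R\cap\{2La<s<4La\}}|D\tilde f|^3 .
\]
The series $\sum A_k$ and $\sum B_k$ both converge.

\smallskip
\textit{Step 1. Slicing.} For almost every $s\in(2La,4La)$, the map $\tilde f$ is of class $\mathscr W^{1,3}$ on the strip $P_s=\{s\}\times(-u(s),u(s))\times(-\delta,\delta)$. Fix such an $s$ and let $\mathcal E(s)=\int_{P_s}|D\tilde f|^3$. Cut the strip across into congruent rectangles $Q$ with sides between $u(s)$ and $2u(s)$. By \eqref{eq:morrey}, $\tilde f$ extends continuously to $\overline{P_s}$, where still $h\circ\tilde f=\chi$. The numbers $d_Q=\diam\tilde f(Q)>0$ satisfy
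\begin{equation}\label{eq:slice}
\sum_Qd_Q^{\,3}\preccurlyeq u(s)\,\mathcal E(s).
\end{equation}

\textit{Step 2. Each rectangle requires a portion of the energy of $h$.} Suppose that $d_Q<c_0/4$. Pick two opposite points $(s,\pm u(s),z)$ of $\overline Q$. Their images $p_Q$ and $p_Q'$ lie on $\partial\B$, at distance at most $d_Q$ from each other. By (b), $h$ takes the shorter great-circle arc between them to a path in $\partial\Y\cap\chi(\mathbf R)$. This path runs from one face of the ridge to the other, so it meets the edge. We thus find $p_\circ\in\partial\B$ with
\[
|p_\circ-p_Q|\le d_Q,\qquad h(p_\circ)\in\Gamma .
\]
Consider two connected subsets of $\B$: the set $\tilde f(P_s)$, and the image under $\tilde f$ of the interior points of $\mathbf R$ whose first coordinate is less than $a/(2L)$. By \eqref{eq:v}, we have $v\ge2a$ on the first and $v\le a$ on the second. Their closures contain $p_Q$ and $p_\circ$, respectively, and by (a) both have diameter at least $c_0$. Hence both meet every cap centered at $p_Q$ with radius between $d_Q$ and $2d_Q$. Applying \eqref{eq:caps} to the truncation $\min\{\max\{v,a\},2a\}$, we obtain
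\begin{equation}\label{eq:portion}
a^3\preccurlyeq\int_{B(p_Q,2d_Q)\cap\{a<v<2a\}}|Dh|^3 .
\end{equation}

\textit{Step 3. Counting.} We claim that there are distinct rectangles $Q_1,\dots,Q_N$ such that
\begin{equation}\label{eq:count}
1\preccurlyeq d_{Q_1}+\dots+d_{Q_N},\qquad N\preccurlyeq A_k/a^3 .
\end{equation}
If some $d_Q\ge c_0/4$, take this rectangle alone. Otherwise the balls $B(p_Q,2d_Q)$ cover the connected set $\tilde f(P_s)$. Select a disjoint subfamily whose threefold enlargements still cover it. The first inequality then follows from (a), and the second from \eqref{eq:portion}.

By H\"older's inequality, \eqref{eq:slice} and \eqref{eq:count},
\[
1\preccurlyeq N^2\sum_id_{Q_i}^{\,3}\preccurlyeq\frac{A_k^2}{a^6}\,u(s)\,\mathcal E(s).
\]
Since $u(s)\approx u(a)$, integration with respect to $s$ gives $a^7/u(a)\preccurlyeq A_k^2B_k$. Therefore
\[
\Big(\frac{2^{-7k}}{u(2^{-k})}\Big)^{1/3}\preccurlyeq A_k+B_k ,
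\]
and it remains to sum over $k$.
\end{proof}

\begin{remark}\label{rem:sym}
Let $\Y=\Y_u$, let $\chi$ be given by \eqref{eq:cyl}, and suppose that $h$ commutes with the rotations about the axis. Then all the numbers $d_Q$ in a strip have a common value $d$, and \eqref{eq:count} yields $a^3/A_k\preccurlyeq d$. There are about $1/u(s)$ rectangles, so \eqref{eq:slice} gives $d^3\preccurlyeq u(s)^2\mathcal E(s)$. Integrating, we find $a^{10}/u(a)^2\preccurlyeq A_k^3B_k$. Taking fourth roots and summing, we conclude that $\mathscr J[u]<\infty$.
\end{remark}

\section{The idea of the construction of $H\colon\mathbf W\onto\mathbf R_u$}\label{sec:idea}

The next three sections are devoted to the following converse.

\begin{proposition}\label{prop:model}
There is an absolute constant $T$ with the following property. If $\mathscr I[u]<\infty$, then there is a homeomorphism $H\colon\mathbf W\onto\mathbf R_u$ such that:
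\begin{itemize}
\item[$(\mathbf H_1)$] $H$ commutes with the translation $z\mapsto z+1$;
\item[$(\mathbf H_2)$] $H=\Psi$ for $t\ge T$;
\item[$(\mathbf H_3)$] $H$ is locally bi-Lipschitz off the edge;
\item[$(\mathbf H_4)$] $H$ and $F\bydef H^{-1}$ have finite conformal energy on bounded sets.
\end{itemize}
\end{proposition}

The proof of Proposition \ref{prop:nec} suggests what $H$ should look like. In \eqref{eq:count} we retained only $N$ of the roughly $1/u(s)$ rectangles. For the estimate to be sharp, these few rectangles must supply essentially all the length of $\tilde f(P_s)$, in equal shares, and the others must be shrunk almost to points. The two energies balance when each share is $(s^2u(s))^{1/3}$. Accordingly, we put
\begin{equation}\label{eq:rho}
\psi\bydef u^{-1},\qquad\varrho(t)\bydef\big(t\,\psi(t)^2\big)^{1/3},\qquad\gamma\bydef1/\beta_1<1 .
\end{equation}
We shall redistribute length along the edge so that an interval of length $t$ receives at most $\varrho(t)$, and most intervals receive far less. Note that by $(\mathbf P_2)$,
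\begin{equation}\label{eq:logder}
\gamma\le\frac{t\psi'(t)}{\psi(t)}\le\frac1{\beta_0},\qquad
\frac13\le\frac{t\varrho'(t)}{\varrho(t)}\le\tau\bydef\frac13\Big(1+\frac2{\beta_0}\Big)<1 .
\end{equation}

\section{A singular measure on the edge}\label{sec:measure}

Fix an integer $b\ge3$ with $b^\tau\le b-2$. Let $\mathscr D_j$ denote the family of the $b^j$ intervals $[ib^{-j},(i+1)b^{-j}]\subset[0,1]$, and put $\varrho_j=\varrho(b^{-j})$. Then $\varrho_0=1$, and by \eqref{eq:logder},
\begin{equation}\label{eq:ratio}
b^{1/3}\le\varrho_j/\varrho_{j+1}\le b-2 .
\end{equation}

\begin{lemma}\label{lem:measure}
There is a $1$-periodic doubling measure $\mu$ on $\R$, with $\mu[0,1]=1$, such that for every $j\ge0$,
\begin{equation}\label{eq:measure}
\max_{I\in\mathscr D_j}\mu(I)\le\varrho_j\qquad\textnormal{and}\qquad
\sum_{I\in\mathscr D_j}\Big(\frac{\mu(I)}{\varrho_j}\Big)^{\gamma}\preccurlyeq\frac1{\varrho_j}\,.
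\end{equation}
\end{lemma}

\begin{proof}
Choose $0<\varepsilon\le1/b$ so small that
\[
q\bydef(1+b\,\varepsilon^\gamma)\,b^{-(1-\gamma)/3}<1 .
\]
Give mass $1$ to $[0,1]$. Suppose that $I\in\mathscr D_j$ has received a mass $\mu(I)\le\varrho_j$. We divide it among the $b$ children of $I$ by one of two rules.
\begin{itemize}
\item If $\mu(I)\le\varrho_{j+1}$, call $I$ \textit{light}. Every child but the second receives $\varepsilon\mu(I)$, and the second receives the rest.
\item If $\mu(I)>\varrho_{j+1}$, call $I$ \textit{heavy}. The first and the last child receive $\varepsilon\mu(I)$, and the others share the rest equally.
\end{itemize}
In view of \eqref{eq:ratio}, no child receives more than $\varrho_{j+1}$. As $\varrho_j\to0$, we obtain a measure without atoms, which we extend periodically.

Every child receives at least the fraction $\varepsilon$ of the mass of its parent, and the two outer children receive exactly this fraction. Two adjacent intervals of one generation are either siblings or outer children of adjacent parents. In the latter case their masses are in the same ratio as those of the parents. By induction this ratio always lies between $\varepsilon$ and $1/\varepsilon$. Thus $\mu$ is doubling.

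Let $Z_j=\varrho_j^{1-\gamma}\sum_{I\in\mathscr D_j}\mu(I)^\gamma$. The $\gamma$-th powers of the masses of the children of a light interval $I$ add up to at most $(1+b\varepsilon^\gamma)\mu(I)^\gamma$. For a heavy interval they add up to at most $b\varrho_{j+1}^\gamma$, and $\mathscr D_j$ contains at most $1/\varrho_{j+1}$ heavy intervals. Hence, by \eqref{eq:ratio}, $Z_{j+1}\le qZ_j+b$. The sequence $Z_j$ is therefore bounded.
\end{proof}

\section{The definition of $H\colon\mathbf W\onto\mathbf R_u$}\label{sec:def}

We define $H$ as a composition $G\circ S^{-1}$. The quasiconformal map $S$ redistributes length along the edge, and $G$ forms the ridge.

\subsection{The map $S$}
Let $\phi$ be the primitive of $\mu$ with $\phi(0)=0$. It is quasisymmetric, commutes with the unit translation, and satisfies $|\phi(z)-z|\le1$. Its Beurling--Ahlfors extension to the half-plane $t>0$ is $\Phi_\circ=(\xi,r)$, where
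\[
\xi(z,t)=\frac1{2t}\int_{-t}^t\phi(z+x)\dd x,\qquad
r(z,t)=\frac1t\int_0^t\mu[z-x,z+x]\dd x .
\]
This is a $\mathscr C^1$-diffeomorphism of the half-plane onto itself with boundary values $\phi$. It is bi-Lipschitz in the hyperbolic metric \cite[Chapter IV]{A}; that is,
\begin{equation}\label{eq:BA}
|D\Phi_\circ|\preccurlyeq r/t,\qquad|(D\Phi_\circ)^{-1}|\preccurlyeq t/r .
\end{equation}
Being the average of an increasing function, $r$ increases with $t$. Since $\mu$ is doubling,
\begin{equation}\label{eq:box}
r(z,t)\approx\mu(I)\qquad\textnormal{for }z\in I\in\mathscr D_j,\quad b^{-j-1}\le t\le b^{-j}.
\end{equation}

The bound $|\phi(z)-z|\le1$ and direct differentiation give $|\Phi_\circ-\textnormal{Id}|\le C$ and $|D\Phi_\circ-\mathbf I|\le C/t$, with an absolute constant $C$. Take a smooth function $\zeta\colon\R\to[0,1]$ that equals $1$ on $(-\infty,\frac13]$ and $0$ on $[\frac23,\infty)$, and put
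\[
\Phi=\textnormal{Id}+\zeta(t/T)\,(\Phi_\circ-\textnormal{Id}).
\]
For a sufficiently large absolute constant $T\ge3$, this is a proper local diffeomorphism of the half-plane into itself, hence a diffeomorphism onto it. It equals $\Phi_\circ$ for $t\le1$ and the identity for $t\ge T$. From now on $(\xi,r)$ denote the components of $\Phi$. Define
\begin{equation}
S\colon\mathbf W\onto\mathbf W,\qquad S(t,\theta t,z)\bydef(r,\theta r,\xi).
\end{equation}
By \eqref{eq:frames} and \eqref{eq:BA}, all singular values of $DS$ are comparable to $r/t$. In particular, $S$ is quasiconformal.

\subsection{The map $G$}
By \eqref{eq:measure} and \eqref{eq:box}, there is a constant $c>0$ such that
\[
\nu(z,t)\bydef c\,\frac{r(z,t)}{\varrho(t)}\le1\qquad\textnormal{for }0<t\le1 .
\]
Put $w(z,0)=0$ and
\begin{equation}\label{eq:w}
w(z,t)\bydef\begin{cases}
\max\big\{t,\ \psi(t)\,\nu(z,t)^{\gamma/3}\big\}&\textnormal{if }0<t\le1,\\
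t&\textnormal{if }t\ge1 .
\end{cases}
\end{equation}
The two formulas agree at $t=1$. As $r$ increases with $t$, \eqref{eq:logder} shows that
\[
t\,\frac{\partial}{\partial t}\log\big(\psi\,\nu^{\gamma/3}\big)\ge\gamma-\frac\gamma3>0 .
\]
Together with \eqref{eq:BA} this gives, almost everywhere,
\begin{equation}\label{eq:dw}
w_t\approx w/t,\qquad|w_z|\preccurlyeq w/t .
\end{equation}
Moreover, for $t\le1$ we have $t\le\psi(t)$, and so by \eqref{eq:doub},
\begin{equation}\label{eq:uw}
t\le w\le\psi(t),\qquad\nu^{1/3}\,t\le u(w)\le t .
\end{equation}
Therefore the formula
\begin{equation}
G(t,\theta t,z)\bydef\big(w,\ \theta u(w),\ z\big)
\end{equation}
defines a homeomorphism $G\colon\mathbf W\onto\mathbf R_u$. It is locally bi-Lipschitz off the edge and equals $\Psi$ for $t\ge1$.

\begin{definition}
We set $H\bydef G\circ S^{-1}$, so that $F=S\circ G^{-1}$.
\end{definition}

Properties $(\mathbf H_1)$, $(\mathbf H_2)$ and $(\mathbf H_3)$ hold by construction.

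\section{Conformal energy of $H$ and of its inverse}\label{sec:energy}

For $I\in\mathscr D_j$ consider the cell
\[
\mathbf Q_I=\{(t,\theta t,z)\colon z\in I,\ b^{-j-1}\le t\le b^{-j},\ |\theta|\le1\}.
\]
On it each of the functions $t,r,w,\nu$ is comparable to a constant, and $\nu\approx\mu(I)/\varrho_j$. From \eqref{eq:frames}, \eqref{eq:dw} and \eqref{eq:uw} we read off
\[
|DG|\preccurlyeq\frac wt,\qquad|(DG)^{-1}|\preccurlyeq\frac t{u(w)},\qquad
|\mathbf Q_I|\approx t^3,\qquad|G(\mathbf Q_I)|\approx t\,w\,u(w).
\]
Since $S$ is quasiconformal, \eqref{eq:inv} and \eqref{eq:w} yield
\begin{equation}\label{eq:forward}
\int_{S(\mathbf Q_I)}|DH|^3\preccurlyeq\int_{\mathbf Q_I}|DG|^3\preccurlyeq w^3\le t^3+\psi^3\nu^\gamma .
\end{equation}
For the inverse we have $|DF|\preccurlyeq(r/t)\cdot t/u(w)$ on $G(\mathbf Q_I)$. Using \eqref{eq:uw} and $r^3\approx\nu^3t\psi^2$, we get
\begin{equation}\label{eq:backward}
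\int_{G(\mathbf Q_I)}|DF|^3\preccurlyeq\frac{r^3\,t\,w}{u(w)^2}
\preccurlyeq\frac{\nu^3t\psi^2\cdot t\,\psi}{\nu^{2/3}t^2}=\psi^3\nu^{7/3}\le\psi^3\nu^\gamma .
\end{equation}
Thus one and the same quantity controls both energies. The terms $t^3$ add up to at most $\sum_jb^{-2j}$. For the others, Lemma \ref{lem:measure} and the substitution $t=u(s)$ give
\[
\sum_{j\ge0}\sum_{I\in\mathscr D_j}\psi^3\nu^\gamma\preccurlyeq\sum_{j\ge0}\frac{\psi(b^{-j})^3}{\varrho_j}
\approx\int_0^1\Big(\frac{\psi(t)^7}{t}\Big)^{1/3}\frac{\dd t}t\approx\mathscr I[u]<\infty\,.
\]
The cells fill one period of the region $0<t\le1$, and elsewhere both maps are locally bi-Lipschitz. This proves $(\mathbf H_4)$, and with it Proposition \ref{prop:model}.

\begin{remark}\label{rem:onesided}
For an arbitrary profile we may take $S=\textnormal{Id}$ and $w=\max\{t,\psi(t)\}$. The resulting map still satisfies $(\mathbf H_1)$--$(\mathbf H_3)$. For $s\le1$ its inverse is $(s,y,z)\mapsto(u(s),y,z)$, which is Lipschitz.
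\end{remark}

\section{Lenses}\label{sec:lenses}

In the coordinates \eqref{eq:cyl}, the lens $\Y_u$ corresponds to $\mathbf R_u\cap\{s\le1\}$, with $z$ taken modulo $2\pi$. Likewise $\mathbf W\cap\{t\le1\}$ corresponds to a double cone $\mathcal C$. The radial map takes $\mathcal C$ onto $\B$; it is bi-Lipschitz and commutes with the rotations about the axis. We may therefore use $\mathcal C$ in place of $\B$.

\begin{proof}[Proof of Theorem \ref{thm:ridge}]
The necessity of \eqref{eq:I} and of \eqref{eq:J} was shown in Proposition \ref{prop:nec} and Remark \ref{rem:sym}.

Let $\mathscr I[u]<\infty$. Choose $\ell=2\pi/k$, with $k$ an integer, so that $\ell T\le\frac12$. The function $u(\ell s)/u(\ell)$ is again a profile that satisfies \eqref{eq:I}; let $H$ be the corresponding map. Define
\[
h(p)=A\big(H(p/\ell)\big),\qquad A(s,y,z)=(\ell s,\,u(\ell)\,y,\,\ell z).
\]
This map commutes with the translation $z\mapsto z+2\pi$ and equals the standard squeezing onto $\mathbf R_u$ for $t\ge\frac12$. It therefore defines a deformation $\mathcal C\onto\Y_u$ of bi-conformal energy.

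Let $\mathscr J[u]<\infty$. Put $r(s)=\sqrt{s\,u(s)}$ and
\[
f(s,\theta u(s),z)=(r(s),\theta r(s),z).
\]
This is a rotationally symmetric homeomorphism $\Y_u\onto\mathcal C$, bi-Lipschitz away from the rim. Since $u\le r\le s$ and $r'\approx r/s$, we have $|Df|\preccurlyeq r/u$ and $|Dh|\preccurlyeq s/r$. Hence
\[
\mathbf E[f]+\mathbf E[h]\preccurlyeq\int_0^1\Big(\frac ru\Big)^3u\dd s+\int_0^1\Big(\frac sr\Big)^3\frac{r^2}s\dd s=2\mathscr J[u].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:lens}]
For $m=1$ there is nothing to prove. For $m\ge2$, multiplication of $x_3$ by $\big(1+\sqrt{x_1^2+x_2^2}\,\big)^{-m/2}$ is a symmetric bi-Lipschitz map of $\mathbb L_m$ onto $\Y_u$ with $u(s)=s^{m/2}$. For $m=2$ this is $\mathcal C$, and for $m\ge3$ the first assertion follows from Theorem \ref{thm:ridge}. The maps $\Psi$ and $(s,y,z)\mapsto(u(s),y,z)$ prove the second.

For $m\ge6$, the map $(s,y,z)\mapsto(s^{6/m},y,z)$ takes the lens of profile $s^3$ onto that of profile $s^{m/2}$. Its inverse is Lipschitz. Its differential is $O(1/s)$, so its energy is bounded by a multiple of $\int_0^1s^{-3}s^3\dd s$.
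\end{proof}

\section{Quick review of subanalytic sets}\label{sec:sub}

Here ``subanalytic'' means globally subanalytic; see \cite{BM,V2}. Such sets can be triangulated, and the norm of the differential of a subanalytic map is a subanalytic function. The \textit{inner metric} of a set is given by the lengths of paths in it. Unless this metric is mentioned, the word ``Lipschitz'' refers to the Euclidean distance. We call a point of a three-dimensional set \textit{regular} if it has a neighborhood that is bi-Lipschitz equivalent, in the inner metric, to an open subset of a closed half-space of $\R^3$. We need five known facts.

\begin{itemize}
\item[$(\mathbf S_1)$] \textit{\L ojasiewicz's inequality} \cite{BM,V2}. Let $\varphi$ and $e$ be subanalytic functions on a set, with $e$ positive and bounded. If $\varphi$ is bounded on each set $\{e\ge\varepsilon\}$, then $|\varphi|\preccurlyeq e^{-M}$ for some $M$. Also, continuous subanalytic maps of compact sets are H\"older continuous.

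\item[$(\mathbf S_2)$] \textit{Lipschitz conic structure} (Valette \cite[Theorem 3.5]{V1}, \cite[Theorem 3.4.1]{V2}). Let $E\subset\R^n$ be subanalytic, let $v\in E$, and let $\varepsilon>0$ be small. Put $L=E\cap\partial B(v,\varepsilon)$. There is a subanalytic Lipschitz homeomorphism $\mathfrak c$ of the cone over $L$ with vertex $v$ onto $E\cap\overline B(v,\varepsilon)$. It is the identity on $L$ and preserves the distance to $v$. Its inverse is Lipschitz outside every neighborhood of $v$.

\item[$(\mathbf S_3)$] In a triangulated three-manifold with boundary, the link of a boundary point is a disk \cite{M}. Thus $L$ in $(\mathbf S_2)$ is a closed disk whenever $E$ is a topological closed three-ball and $v$ is on its boundary.

\item[$(\mathbf S_4)$] \textit{Birbrair's theorem} \cite{B1,B2}. A germ of a closed subanalytic set that is homeomorphic to a half-disk, or to a disk, is bi-Lipschitz equivalent in the inner metric to the germ at the origin of $\{0\le y\le x^\beta\}$, or of $\{y^2+z^2=x^{2\beta}\}$, respectively. Here $x\ge0$, and $\beta\ge1$ is rational.

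\item[$(\mathbf S_5)$] \textit{Lipschitz Hauptvermutung} (Tukia \cite{T1}, Tukia and V\"ais\"al\"a \cite{TV}). A Lipschitz manifold with boundary that is homeomorphic to a closed ball of dimension at most three is bi-Lipschitz equivalent to that ball.
\end{itemize}

For the rest of the paper $\Y$ is a subanalytic Jordan domain and $\mathbf Y=\overline\Y$.

\begin{lemma}\label{lem:structure}
There are a nonempty finite set $V\subset\partial\Y$ and finitely many disjoint open arcs $\Gamma_j\subset\partial\Y\setminus V$, with endpoints in $V$, having the following properties.
\begin{itemize}
\item[(a)] Every point of $\mathbf Y$ outside $V$ and $\Gamma\bydef\bigcup_j\Gamma_j$ is regular.
\item[(b)] For each $j$ there are a rational number $\beta_j>1$ and a subanalytic homeomorphism $\chi_j$ of
\[
\{(s,y,z)\colon\ 0\le s<s_0,\ \ |y|\le s^{\beta_j},\ \ 0<z<1\}
\]
onto a relatively open subset of $\mathbf Y$. This map is Lipschitz, is locally bi-Lipschitz, and takes the edge onto $\Gamma_j$.
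\end{itemize}
In particular, for small $r$ the volume of $\Y\cap B(a,r)$ is comparable to $r^{2+\beta_j}$ if $a\in\Gamma_j$, and to $r^3$ if $a\in\partial\Y\setminus(V\cup\Gamma)$.
\end{lemma}

\begin{proof}
Apply $(\mathbf S_2)$ to $\mathbf Y$ at a point $v\in\partial\Y$. By $(\mathbf S_3)$, the link $L$ is a subanalytic disk on a round sphere. In polar coordinates $(s,\vartheta)$ centered at a boundary point $p$ of this disk, it is given near $p$ by $\vartheta_-(s)\le\vartheta\le\vartheta_+(s)$. The functions $\vartheta_\pm$ have convergent Puiseux expansions. Hence $s\vartheta_\pm'$ is bounded, and $\vartheta_+-\vartheta_-\approx s^{\beta-1}$ for some rational $\beta\ge1$. The subanalytic chart
\[
c_p\colon\ (s,\theta s^\beta)\longmapsto\Big(s,\ \tfrac{1+\theta}2\,\vartheta_+(s)+\tfrac{1-\theta}2\,\vartheta_-(s)\Big),\qquad|\theta|\le1,
\]
has bounded differential, and so does its inverse. Thus it is bi-Lipschitz in the inner metrics. We have $\beta>1$ for only finitely many $p$. At these points the image is a thin cusp, on which the inner and the Euclidean metrics are comparable, so $c_p$ is bi-Lipschitz.

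Now consider the map
\[
(s,y,z)\longmapsto\mathfrak c\big(v+z\,(c_p(s,y)-v)\big),\qquad0<z<1 .
\]
If $\beta=1$, it shows that the points of the open arc $\mathfrak c((v,p))$ are regular. If $\beta>1$, it is a chart as in (b) along that arc.

Cover $\partial\Y$ by finitely many of the open balls $B(v,\varepsilon)$. Triangulate the union of their centers and of the closures of the arcs with $\beta>1$, compatibly with each of these sets. Let $V$ be the set of vertices and $\Gamma_j$ the open edges. The maps $\chi_j$ are obtained from the above charts by restriction and an affine change of $z$.
\end{proof}

\section{A Lipschitz parametrization of $\mathbf Y$}\label{sec:param}

We first parametrize $\mathbf Y$ with no regard to the energy of the inverse, but with the standard squeezing along every ridge. Write $\Psi_j$ for the standard squeezing of profile $s^{\beta_j}$, and put
\[
e(z)\bydef z(1-z),\qquad\delta(z)\bydef c_\circ\,e(z)^l .
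\]
By $(\mathbf S_1)$, the distance from $\chi_j(0,0,z)$ to $V$ and to the other arcs is at least a constant times a power of $e(z)$. The maps $\chi_j$ are Lipschitz. We may therefore fix a small $c_\circ<s_0$ and a large integer $l$ so that the \textit{spindles} $\chi_j(\{s\le\delta(z)\})$ are pairwise disjoint and do not meet $V$.

\begin{proposition}\label{prop:param}
There are a Lipschitz homeomorphism $g\colon\overline\B\onto\mathbf Y$, locally bi-Lipschitz in $\B$, and constants $M,\alpha>0$ with the following properties, where $A\bydef g^{-1}(V)$.
\begin{itemize}
\item[$(\mathbf G_1)$] The maps $\omega_j\bydef g^{-1}\circ\chi_j\circ\Psi_j$ are locally bi-Lipschitz on the part of $\mathbf W$ where $0<z<1$ and $t<\delta(z)$. Almost everywhere in the regions where the first coordinate is at most $\delta(z)/2$,
\[
|D\omega_j|,\ \ |(D\omega_j)^{-1}|,\ \ |(D\chi_j)^{-1}|\ \preccurlyeq\ e(z)^{-M}.
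\]
\item[$(\mathbf G_2)$] If $K\subset\mathbf Y\setminus\Gamma$ is compact and subanalytic, then for some $M_K$ we have $|Dg^{-1}(x)|\preccurlyeq\dist(x,V)^{-M_K}$ almost everywhere in $K$.
\item[$(\mathbf G_3)$] $\dist(g^{-1}(x),A)\preccurlyeq\dist(x,V)^\alpha$ for all $x\in\mathbf Y$.
\end{itemize}
\end{proposition}

\begin{proof}
\textit{Step 1. Opening the ridges into a fourth dimension.} Define a function $\kappa$ on the $j$-th spindle by
\[
\kappa\big(\chi_j(s,\theta s^{\beta_j},z)\big)=\theta\,s\,\big(\delta(z)-s\big),
\]
and put $\kappa=0$ outside the spindles. It is continuous and subanalytic on $\mathbf Y$, and locally Lipschitz off $V\cup\Gamma$. Let $\mathbf Y'\subset\R^4$ be its graph. The projection $\pi\colon\mathbf Y'\onto\mathbf Y$ is a Lipschitz homeomorphism, locally bi-Lipschitz over $\mathbf Y\setminus(V\cup\Gamma)$. We identify $V$ with $\pi^{-1}(V)$. For $t<\delta(z)$,
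\[
\pi^{-1}\circ\chi_j\circ\Psi_j\,(t,\eta,z)=\Big(\chi_j\big(t,\eta\,t^{\beta_j-1},z\big),\ \eta\,\big(\delta(z)-t\big)\Big).
\]
This map is locally bi-Lipschitz, including along the edge. Indeed, $t$ and $z$ are locally Lipschitz functions of the first component, and then $\eta$ is recovered from the second. Together with Lemma \ref{lem:structure}(a), this shows that every point of $\mathbf Y'\setminus V$ is regular.

\smallskip
\textit{Step 2. Straightening the vertices.} Apply $(\mathbf S_2)$ to $\mathbf Y'$ in disjoint small balls centered at the points $v\in V$. In each ball replace $\mathbf Y'$ by the cone over its link $L_v$. We obtain a compact subanalytic set $\mathbf Y''$ and a subanalytic Lipschitz homeomorphism $\mathfrak c\colon\mathbf Y''\onto\mathbf Y'$. It is the identity outside the balls and is locally bi-Lipschitz off $V$. Hence every point of $\mathbf Y''\setminus V$ is regular.

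The points of $V$ are now regular as well. By $(\mathbf S_3)$, each $L_v$ is a disk. Suppose that its germ at some point had an exponent $\beta>1$ in $(\mathbf S_4)$. Then the inner balls of radius $r$ in $\mathbf Y''$, centered at a point of the corresponding ray, would have volume $O(r^{2+\beta})$. This is impossible at a regular point. So $L_v$, with its inner metric, is a Lipschitz surface. By $(\mathbf S_5)$ it is bi-Lipschitz equivalent to a hemisphere, and the cone over it to a half-ball.

Thus $\mathbf Y''$, with its inner metric, is a Lipschitz manifold homeomorphic to $\overline\B$. By $(\mathbf S_5)$ there is a homeomorphism $\mathfrak b\colon\overline\B\onto\mathbf Y''$ that is bi-Lipschitz in this metric. Set
\[
g\bydef\pi\circ\mathfrak c\circ\mathfrak b .
\]

\textit{Step 3. The estimates.} The map $\mathfrak b$ changes lengths of curves by bounded factors. It therefore suffices to verify $(\mathbf G_1)$ and $(\mathbf G_2)$ for the subanalytic map $\mathfrak c^{-1}\circ\pi^{-1}$ in place of $g^{-1}$. The maps $\mathfrak c^{-1}\circ\pi^{-1}\circ\chi_j\circ\Psi_j$ and $\chi_j$ are locally bi-Lipschitz. Hence the singular values of their differentials are bounded above and below on the compact sets where $e(z)\ge\varepsilon$ and the first coordinate is at most $\delta(z)/2$. Likewise, the differential of $\mathfrak c^{-1}\circ\pi^{-1}$ is bounded on $K\cap\{\dist(\cdot,V)\ge\varepsilon\}$. Now $(\mathbf G_1)$ and $(\mathbf G_2)$ follow from $(\mathbf S_1)$.

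Finally, $\mathfrak c^{-1}\circ\pi^{-1}$ is H\"older continuous, and in a cone the inner distance to the vertex equals the Euclidean one. This gives $(\mathbf G_3)$.
\end{proof}

\section{Grafting the model along the ridges}\label{sec:graft}

Assume in this section that $\beta_j<7$ for all $j$. Let $H_j$ be the map of Proposition \ref{prop:model} for the profile $s^{\beta_j}$. We shall substitute $H_j$ for $\Psi_j$ in a tube around $\Gamma_j$. The charts degenerate toward $V$, so the tube has to taper quickly.

\subsection{The tubes}
Fix an integer $k\ge\max\{l,3M,2\}$. Let $\lambda\colon\R\onto(0,1)$ solve
\[
\lambda'=c_1\,e(\lambda)^k,\qquad\lambda(0)=\tfrac12,
\]
where $c_1>0$ is so small that $T\lambda'\le\delta(\lambda)/2$ and $\lambda'\le1$. Then $|\lambda''|\preccurlyeq\lambda'$, and for integers $i$,
\begin{equation}\label{eq:ei}
e_i\bydef e(\lambda(i))\approx(1+|i|)^{-1/(k-1)} .
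\end{equation}
With $\lambda$ and $\lambda'$ evaluated at $z$, define
\[
\Lambda(t,\eta,z)=(\lambda't,\ \lambda'\eta,\ \lambda),\qquad
\Lambda_j(s,y,z)=\big(\lambda's,\ (\lambda')^{\beta_j}y,\ \lambda\big).
\]
These maps satisfy $\Psi_j\circ\Lambda=\Lambda_j\circ\Psi_j$. Where the first coordinate is at most $T$,
\begin{equation}\label{eq:Lambda}
|D\Lambda|+|D\Lambda_j|\preccurlyeq\lambda',\qquad
|(D\Lambda)^{-1}|\preccurlyeq\frac1{\lambda'},\qquad
|(D\Lambda_j)^{-1}|\preccurlyeq\frac1{(\lambda')^{\beta_j}} .
\end{equation}
Let $\mathbf T=\mathbf W\cap\{t\le T\}$. The tubes $\omega_j(\Lambda(\mathbf T))\subset\overline\B$ are pairwise disjoint. Put
\begin{equation}
h_1\bydef\begin{cases}
(\chi_j\circ\Lambda_j)\circ H_j\circ(\omega_j\circ\Lambda)^{-1}&\textnormal{on }\omega_j(\Lambda(\mathbf T)),\\
g&\textnormal{elsewhere.}
\end{cases}
\end{equation}
By $(\mathbf H_2)$ the two formulas agree where $t=T$, and they take each tube onto the same set. By $(\mathbf H_1)$ the map $H_j$ shifts $z$ by a bounded amount, so $h_1$ is continuous at the ends of the tubes. Thus $h_1\colon\overline\B\onto\mathbf Y$ is a homeomorphism, locally bi-Lipschitz in $\B$. Let $f_1$ be its inverse.

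\subsection{Conformal energy of $h_1$}
Outside the tubes $h_1$ is Lipschitz. Let $\mathbf T_i=\mathbf T\cap\{i\le z\le i+1\}$. By $(\mathbf G_1)$ and \eqref{eq:Lambda}, the map $\omega_j\circ\Lambda$ has distortion $K\preccurlyeq e_i^{-2M}$ on $\mathbf T_i$, while $|D(\chi_j\circ\Lambda_j)|\preccurlyeq e_i^k$ on $H_j(\mathbf T_i)$. The energy of $H_j$ on $\mathbf T_i$ is finite and independent of $i$. Hence, by \eqref{eq:inv},
\[
\int_{\omega_j(\Lambda(\mathbf T_i))}|Dh_1|^3\preccurlyeq e_i^{3k-6M}\le e_i^k .
\]
These terms are summable by \eqref{eq:ei}, so
\begin{equation}\label{eq:h1}
\mathbf E_\B[h_1]<\infty\,.
\end{equation}

\subsection{Weighted energy of the inverse map}
Let $Y_{ij}=h_1(\omega_j(\Lambda(\mathbf T_i)))$. Apply \eqref{eq:inv} to $H_j^{-1}$, again with the aid of $(\mathbf G_1)$ and \eqref{eq:Lambda}. We find an exponent $M'$, independent of $i$, such that
\[
\int_{Y_{ij}}|Df_1|^3\preccurlyeq e_i^{-M'} .
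\]
Since $\chi_j$ is Lipschitz, the set $g(f_1(Y_{ij}))$ lies within distance $O(e_i)$ of $V$. By $(\mathbf G_3)$ it follows that $\dist(f_1,A)\preccurlyeq e_i^\alpha$ on $Y_{ij}$.

The remaining part of $\mathbf Y$ is contained in the compact subanalytic set
\[
K=\mathbf Y\setminus\bigcup_j\chi_j\big(\{s<c_1T\,e(z)^k\}\big),
\]
which does not meet $\Gamma$. There $f_1=g^{-1}$, so $(\mathbf G_2)$ and $(\mathbf G_3)$ apply. In view of \eqref{eq:ei}, we conclude that for a sufficiently large $N$,
\begin{equation}\label{eq:weighted}
\int_\Y\dist\big(f_1(x),A\big)^{3N}\,|Df_1(x)|^3\dd x<\infty\,.
\end{equation}

\subsection{Removing the weight}
The finite set $A$ lies on $\partial\B$. Around its points choose disjoint smooth charts that take the point to $0$ and $\overline\B$ to a half-space. In each chart define
\[
\sigma(p)=|p/r_\circ|^N\,p\qquad\textnormal{for }|p|\le r_\circ,
\]
with $r_\circ$ small, and let $\sigma$ be the identity elsewhere. Then $\sigma\colon\overline\B\onto\overline\B$ is quasiconformal, is locally bi-Lipschitz off $A$, and satisfies $|D\sigma(p)|\preccurlyeq\dist(p,A)^N$. Finally, set
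\begin{equation}\label{eq:final}
h\bydef h_1\circ\sigma^{-1},\qquad f=\sigma\circ f_1 .
\end{equation}
The energy of $h$ is finite by \eqref{eq:inv} and \eqref{eq:h1}. The energy of $f$ is finite by \eqref{eq:weighted}.

\section{Conclusion}

We now collect the results in a statement that contains Theorem \ref{thm:main}.

\begin{theorem}\label{thm:full}
For a subanalytic Jordan domain $\Y\subset\R^3$ the following conditions are equivalent.
\begin{itemize}
\item[(i)] There is a deformation $h\colon\B\onto\Y$ of bi-conformal energy.
\item[(ii)] Every ridge of $\Y$ has order less than $7$.
\item[(iii)] Condition \eqref{eq:nine} holds at all but finitely many points of $\partial\Y$.
\item[(iv)] There is a homeomorphism $h\colon\overline\B\onto\overline\Y$ that is locally bi-Lipschitz in $\B$ and has bi-conformal energy.
\end{itemize}
Whether or not these conditions hold, there exist a Lipschitz homeomorphism $\B\onto\Y$ and a homeomorphism $\Y\onto\B$ of finite conformal energy.
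\end{theorem}

\begin{proof}
Proposition \ref{prop:nec} shows that (i) implies (ii). If (ii) holds, then every $\beta_j$ in Lemma \ref{lem:structure} is less than $7$, and \eqref{eq:nine} holds on $\partial\Y\setminus V$. Conversely, if some $\beta_j\ge7$, then \eqref{eq:nine} fails along the whole arc $\Gamma_j$. Thus (iii) forces $\beta_j<7$ for all $j$, and the map \eqref{eq:final} gives (iv). Clearly (iv) implies (i).

As for the last assertion, the map $g$ of Proposition \ref{prop:param} is Lipschitz whatever the orders $\beta_j$. For the opposite direction, repeat Section \ref{sec:graft} with the maps of Remark \ref{rem:onesided} in place of $H_j$. The proof of \eqref{eq:weighted} uses only $(\mathbf H_1)$--$(\mathbf H_3)$ and the finiteness of the energy of $H_j^{-1}$. Hence $\sigma\circ f_1\colon\Y\onto\B$ has finite conformal energy.
\end{proof}

\end{document}
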